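\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aS}{\mathcal{S}}
\newcommand{\aV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\psh}[1]{\widehat{#1}}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}

\begin{document}

\title{A Rectification Theorem for Leinster's Homotopy Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
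Leinster extended Segal's special $\Gamma$-spaces to a definition of
homotopy algebra that makes sense for any tensor product.  We prove
that in a monoidal model category these have the same homotopy theory
as the algebras over a resolution of the operad.  In particular,
$E_{\infty}$ algebras over any commutative ring are modeled by
strictly commutative algebras with a partially defined product.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Segal}, Segal found a way to describe a coherently homotopy
commutative multiplication without naming any homotopies.  A special
$\Gamma$-space has a space $X(2)$ that maps by a weak equivalence to
$X(1)\times X(1)$ and by a strictly commutative product to $X(1)$, and
similarly in higher arities.  By work of May and Thomason
\cite{MayThomason}, these objects have the same homotopy theory as
$E_{\infty}$ spaces.  Segal's definition uses the projections of a
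cartesian product, and so does not apply to chain complexes or to
spectra.  Leinster \cite{LeinsterMonoids,Leinster} gave a version that
does: a \term{homotopy $P$-algebra} is a colax symmetric monoidal
functor on the PROP of the operad $P$ whose structure maps are
equivalences.  He extracted an $A_{\infty}$ algebra from a homotopy
semigroup of chain complexes, but left the comparison with the
operadic notions incomplete, and suggested that his definition ought
to give way to an $\infty$-categorical one.  This leaves the question
of whether the May--Thomason comparison holds for tensor products.
For example, does every $E_{\infty}$ algebra over $\mathbb{F}_{p}$
come from a homotopy commutative algebra in Leinster's sense, and in
an essentially unique way?

This paper answers the question affirmatively.  Throughout, $\aV$ is a
combinatorial symmetric monoidal model category with cofibrant unit,
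$P$ is a colored operad in $\aV$ with cofibrant terms, and
$\pi\colon O\to P$ is a termwise weak equivalence from a
$\Sigma$-cofibrant operad with the same colors.  The basic case has
$P$ the commutative operad and $O$ an $E_{\infty}$ operad.  The
algebras live in any symmetric monoidal model category $\aC$ that
receives a strong symmetric monoidal left Quillen functor from $\aV$.
We allow $\aC=\aV$, and we do not require $\aC$ to be cofibrantly
generated.  We write $\bP$ and $\bO$ for the PROPs of $P$ and $O$, and
call a colax symmetric monoidal functor $\bP\to\aC$ a
\term{prealgebra}.  We take homotopy $P$-algebras to have cofibrant
values, so that their tensor products are homotopically meaningful.

The May--Thomason argument uses bar constructions.  To realize a
simplicial prealgebra, one needs a symmetric map
$|X\otimes Y|\to|X|\otimes|Y|$, and in chain complexes the
Alexander--Whitney map is not symmetric.  We start instead from
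Mandell's inverse $K$-theory functor \cite{Mandell}.  Mandell turns a
$\Gamma$-space $X$ into an $E_{\infty}$ space by taking a homotopy
colimit of the products $X(n_{1})\times\dotsb\times X(n_{r})$ over a
category $\aA$ of sequences and partition maps.  This construction
needs the partition maps but not the projections.  In
Section~\ref{secE} we define the analogous category $\aA$ for $P$ and
obtain an $O$-algebra
\[
EX=N\otimes_{\aA}AX,\qquad
AX(S_{1},\dotsc,S_{r})=X(S_{1})\otimes\dotsb\otimes X(S_{r}),
\]
where the weight $N$ takes the place of the homotopy colimit.  In
Section~\ref{secK} we construct a functor $KB=R\otimes_{\bO}B$ in the
other direction.  Its weight $R$ comes from a resolution in which
every cell has a finite support and cells can be multiplied only when
their supports are disjoint.  Section~\ref{secpf} provides natural
maps
\begin{equation}\label{eqzig}
X\xleftarrow{\ \omega\ }WX\xrightarrow{\ \upsilon\ }KEX
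\end{equation}
and compares $EKB$ with $B$.

We say that two categories with weak equivalences have
\term{equivalent homotopy theories} when there are functors in both
directions that preserve weak equivalences and whose composites are
joined to the identities by zigzags of natural weak equivalences.
Their homotopy categories and their $\infty$-categorical localizations
are then equivalent.  Our main result is as follows.

\begin{thm}\label{main}
The functors $E$ and $K$ are inverse equivalences between the homotopy
theory of homotopy $P$-algebras in $\aC$ and that of objectwise
cofibrant $O$-algebras in $\aC$.
\end{thm}

When $\aC$ is combinatorial, the cofibrancy condition on $O$-algebras
can be dropped (Proposition~\ref{propcell}).  Theorems such as those
of \cite{PS,Haugseng} identify $O$-algebras with algebras in the
underlying $\infty$-category.  Wherever they apply, Leinster's
definition therefore already gives the $\infty$-categorical notion.

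The proof yields two more models.  A homotopy $P$-algebra is a
\term{partial algebra} when it is strictly unital and its structure
maps are cofibrations.  In chain complexes this means that the $n$-ary
operations are defined, and satisfy the axioms of $P$ exactly, on a
quasi-isomorphic subcomplex of the $n$-th tensor power, as in Kriz and
May \cite[Part~II]{KrizMay}.  At the other extreme, we can put no
condition on the structure maps, and call a map of objectwise
cofibrant prealgebras an \term{$E$-equivalence} when $E$ takes it to a
weak equivalence.

\begin{thm}\label{mainfour}
These four categories have equivalent homotopy theories:
\begin{enumerate}
\item objectwise cofibrant $O$-algebras, with the weak equivalences;
\item homotopy $P$-algebras, with the weak equivalences;
\item partial $P$-algebras, with the weak equivalences;
\item objectwise cofibrant prealgebras, with the $E$-equivalences.
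\end{enumerate}
\end{thm}

Take $\aV$ to be the chain complexes over a commutative ring $k$, with
the projective model structure.  For $\aC$ we can use either $\aV$ or
the monoidal model structure whose weak equivalences are the chain
homotopy equivalences \cite[Chapter~18]{MayPonto}.  Every object of
the latter is cofibrant, so it gives Leinster's original setting with
no restrictions.

\begin{cor}
Let $k$ be a commutative ring.  With respect to chain homotopy
equivalences, Leinster's homotopy commutative differential graded
$k$-algebras have the same homotopy theory as $E_{\infty}$
$k$-algebras.  With respect to quasi-isomorphisms, partial commutative
differential graded $k$-algebras with cofibrant terms have the same
homotopy theory as $E_{\infty}$ $k$-algebras.
\end{cor}

The theorems apply equally to symmetric spectra and to $\Gamma$-spaces
under the smash product.  In the second case, strictly commutative
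monoids fail to model all $E_{\infty}$ algebras \cite{Lawson}, while
partial ones succeed.  Leinster also defines \term{homotopy monoids},
using colax monoidal functors on finite ordered sets and no symmetry.
We treat these in Section~\ref{secmon}.

\begin{thm}\label{mainmon}
Homotopy monoids in $\aC$ have the same homotopy theory as monoids in
$\aC$ with cofibrant underlying object.
\end{thm}

For the cartesian product of spaces, comparisons of this kind go back
to \cite{MayThomason}, and Badzioch \cite{Badzioch} proved one for
algebraic theories.  The equivalence of (1), (2) and~(4) for the
commutative operad in simplicial sets is essentially
\cite[1.9]{Mandell}, and Arakawa \cite{Arakawa} has adapted Mandell's
argument to relative categories.  For tensor products, the closest
results we know go in one direction or treat one example.  Besides
Leinster's, these are the constructions of $E_{\infty}$ algebras from
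partial algebras by Kriz--May and Wilson \cite{KrizMay,Wilson}, and
Karoubi's partially commutative model for the cochains of a space
\cite{Karoubi}.  Homotopy monoids and their many-object versions are
studied in \cite{Bacard,Shoikhet,LowenMertens,BMM}, the last two by
means of necklaces, which form a planar version of $\aA$.  We know of
no earlier equivalence of homotopy theories for Leinster's symmetric
definition over a non-cartesian product.

Several of our tools are borrowed.  The category $\aA$, the argument
for Theorem~\ref{thmE}, and the shape of \eqref{eqzig} come from
\cite{Mandell}.  Disjoint supports and positive cells are familiar
from the theory of diagrams indexed by injections
\cite{SagaveSchlichtkrull,RichterShipley,SagaveSchwede}.  The practice
of describing functors on algebras by right modules is developed in
\cite{Fresse}.  We do not construct a model structure on prealgebras,
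and we do not treat Leinster's iterated homotopy algebras.

\section{Review of presheaves and operads}\label{secrev}

Here we collect the standard facts about weighted colimits and
cellular algebras that the proofs use.

\begin{notn}
A \term{context} is a symmetric monoidal model category $\aC$ with a
strong symmetric monoidal left Quillen functor $\aV\to\aC$, through
which we tensor objects of $\aC$ with objects of $\aV$.  Its unit
$\one$ is cofibrant.  A \term{change of context} is a strong symmetric
monoidal left Quillen functor that commutes with the functors from
$\aV$ up to a given monoidal isomorphism.  We write $i\mathbin{\Box}j$
for a pushout product.
\end{notn}

Let $\aD$ be a small $\aV$-category with cofibrant hom objects.  We
write $\psh{\aD}$ for the category of $\aV$-functors
$\aD^{\op}\to\aV$, and $h_{d}$ for the presheaf represented by $d$.
We give $\psh{\aD}$ the projective model structure.  Its weak
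equivalences and fibrations are objectwise, and its generating
(acyclic) cofibrations are the maps $h_{d}\otimes i$ for $i$ a
generating (acyclic) cofibration of $\aV$.  For a presheaf $M$ and a
$\aV$-functor $F\colon\aD\to\aC$, we write $M\otimes_{\aD}F$ for the
weighted colimit, so that $h_{d}\otimes_{\aD}F=F(d)$.

\begin{prop}\label{propweight}
If $F$ is objectwise cofibrant, then $(-)\otimes_{\aD}F$ is left
Quillen.  If $M$ is cofibrant, then $M\otimes_{\aD}(-)$ takes
objectwise cofibrations to cofibrations, and takes objectwise weak
equivalences between objectwise cofibrant functors to weak
equivalences.
\end{prop}

\begin{proof}
The pushout product of $h_{d}\otimes i$ with a map $j\colon F\to F'$
is $i\mathbin{\Box}j(d)$.  Hence the pushout product of a cofibration
with an objectwise cofibration is a cofibration, acyclic if either
factor is.  This proves everything but the last claim.

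For that, let $j$ be an objectwise weak equivalence between objectwise
cofibrant functors.  Choose a cylinder $I$ on the unit of $\aV$ and
form $G=(I\otimes F)\cup_{F}F'$.  The two inclusions $F\to G$ and
$F'\to G$ are objectwise acyclic cofibrations, and $j$ is the
composite of the first with a retraction of the second.  Now apply
$M\otimes_{\aD}(-)$ and use two-out-of-three.
\end{proof}

When $\aD$ is symmetric monoidal with product $\oplus$, Day
convolution makes $\psh{\aD}$ a combinatorial context in which
$h_{d}\otimes h_{e}=h_{d\oplus e}$.  A colax symmetric monoidal
structure on $F$ induces one on $(-)\otimes_{\aD}F$, and monoidal
transformations induce monoidal transformations.  If $F$ is strong and
objectwise cofibrant, then $(-)\otimes_{\aD}F$ is a change of context.
In particular, a strong symmetric monoidal $\aV$-functor
$\phi\colon\aD\to\aD'$ gives a change of context
$\phi_{!}\colon\psh{\aD}\to\psh{\aD'}$.  Its right adjoint, the
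restriction $\phi^{*}$, is lax symmetric monoidal, and the counit
$\phi_{!}\phi^{*}\to\mathrm{id}$ is monoidal.  For colax
$F\colon\aD'\to\aC$, we have an isomorphism
\[
(\phi_{!}M)\otimes_{\aD'}F\cong M\otimes_{\aD}F\phi
\]
of colax functors of $M$.

For an operad $Q$, we write $Q(S;c)$ for the operations with input
sequence of colors $S$ and output color $c$.  The operad is
\term{$\Sigma$-cofibrant} when each $Q(S;c)$ is projectively cofibrant
for the group of permutations fixing $S$.  Let $J$ be a set of maps in
a combinatorial context.  A $Q$-algebra is \term{$J$-cellular} when it
is built from the initial algebra by a transfinite sequence of
pushouts of free maps on elements of $J$, each placed in a single
color.  The small object argument gives each algebra $T$ a functorial
map $B\to T$, with $B$ $J$-cellular, such that every $B(c)\to T(c)$
has the right lifting property for $J$.  When $J$ is the set of
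generating cofibrations, we call this a \term{cellular resolution}.

\begin{prop}[{\cite[6.3.1]{WhiteYau}}]\label{propcell}
In a combinatorial context, cellular algebras over a
$\Sigma$-cofibrant operad are objectwise cofibrant.  Consequently, all
algebras over such an operad and the objectwise cofibrant ones have
equivalent homotopy theories.
\end{prop}

We also need the filtration behind this result, which holds for any
operad.  It originates in \cite{EM}; see
\cite[\S4.3, \S5.3]{WhiteYau} for the form below.

\begin{prop}\label{propfilt}
A $Q$-algebra $B$ has enveloping objects $Q_{B}(S;c)$, functorial in
$B$ and compatible with filtered colimits, with
$Q_{B}(\emptyset;c)=B(c)$ and with $Q_{B}=Q$ when $B$ is initial.
Suppose that $B\to B'$ is a pushout of the free map on a map $u$ in
color $d$.  Then $Q_{B}(S;c)\to Q_{B'}(S;c)$ is the composite of a
sequence whose $t$-th map, $t\geq1$, is a pushout of
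\[
Q_{B}(S\oplus(d,\dotsc,d);c)\otimes_{\Sigma_{t}}u^{\Box t},
\]
where $d$ is repeated $t$ times.
\end{prop}

\begin{lem}\label{lemzig}
Let $B_{1}\to T\leftarrow B_{2}$ be weak equivalences of $O$-algebras
in a combinatorial context, with $B_{1}$ and $B_{2}$ objectwise
cofibrant.  Then $B_{1}$ and $B_{2}$ are joined by a zigzag of weak
equivalences through objectwise cofibrant $O$-algebras.
\end{lem}

\begin{proof}
Take cellular resolutions $Z_{i}\to B_{i}$ and $Z\to T$, and lift the
maps $Z_{i}\to T$ to $Z$.  This gives
$B_{1}\leftarrow Z_{1}\to Z\leftarrow Z_{2}\to B_{2}$.
\end{proof}

\section{Review of homotopy algebras}\label{secho}

We now recall Leinster's definition in the form that we use.  The PROP
$\bP$ is the $\aV$-category whose objects are the finite sequences of
colors.  For $S=(c_{1},\dotsc,c_{m})$ and $S'=(d_{1},\dotsc,d_{n})$,
\[
\bP(S,S')=\coprod_{f\colon\{1,\dotsc,m\}\to\{1,\dotsc,n\}}\
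\bigotimes_{j=1}^{n}P(S|_{f^{-1}(j)};d_{j}).
\]
These objects are cofibrant, and concatenation $\oplus$ makes $\bP$
permutative.  We identify a $P$-algebra $T$ with the strong symmetric
monoidal $\aV$-functor
\[
T(c_{1},\dotsc,c_{m})=T(c_{1})\otimes\dotsb\otimes T(c_{m}).
\]
The same conventions apply to $O$.  We write $\pi\colon\bO\to\bP$ for
the induced functor, and use it to regard $P$-algebras as
$O$-algebras.

\begin{defn}
A \term{prealgebra} in a context $\aC$ is a $\aV$-functor
$X\colon\bP\to\aC$ with $\aV$-natural maps
\[
\xi\colon X(S\oplus S')\to X(S)\otimes X(S'),\qquad
\xi_{0}\colon X(\emptyset)\to\one
\]
that are coassociative, counital, and symmetric.  A map of prealgebras
is a $\aV$-natural transformation compatible with $\xi$ and $\xi_{0}$.
It is a \term{weak equivalence} when it is one at every $S$.
\end{defn}

\begin{defn}
A \term{homotopy $P$-algebra} is an objectwise cofibrant prealgebra
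for which $\xi$ and $\xi_{0}$ are weak equivalences.  It is a
\term{partial $P$-algebra} when, in addition, $\xi_{0}$ is an
isomorphism and each $\xi$ is a cofibration.
\end{defn}

The following consequences of the definitions will be used without
comment.  An objectwise cofibrant prealgebra is a homotopy $P$-algebra
exactly when all the maps
\begin{equation}\label{eqsegal}
X(c_{1},\dotsc,c_{m})\to X(c_{1})\otimes\dotsb\otimes X(c_{m}),
\qquad m\geq0,
\end{equation}
are weak equivalences.  Among objectwise cofibrant prealgebras, this
condition is invariant under weak equivalence.  A map of homotopy
$P$-algebras is a weak equivalence as soon as it is one at each color.
Changes of context preserve homotopy algebras and partial algebras.

The Yoneda embedding is a $P$-algebra $y_{\bP}$ in $\psh{\bP}$, and
$y_{\bP}\otimes_{\bP}X=X$ for every prealgebra $X$.  Likewise we have
the $O$-algebra $y_{\bO}$ in $\psh{\bO}$.  For a strong symmetric
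monoidal $\aV$-functor $\phi\colon\aD\to\bP$, we write
$\phi^{*}y_{\bP}$ for the $P$-algebra in $\psh{\aD}$ whose value at a
color $c$ is $\phi^{*}h_{c}$.  This algebra need not be objectwise
cofibrant.  Both of our weights will be resolutions of algebras of
this form.

\section{Construction of the rectification functor}\label{secE}

In this section we define $E$ and identify the homotopy type of $EX$
when $X$ is a homotopy $P$-algebra.  The indexing category is the
following version of \cite[4.1]{Mandell}.

\begin{defn}
Let $\aA$ be the $\aV$-category whose objects are the finite sequences
$(S_{1},\dotsc,S_{r})$, $r\geq0$, of objects of $\bP$, with
\[
\aA\bigl((S_{1},\dotsc,S_{r}),(S'_{1},\dotsc,S'_{s})\bigr)=
\coprod_{\phi\colon\{1,\dotsc,s\}\to\{1,\dotsc,r\}}\
\bigotimes_{i=1}^{r}\bP\Bigl(S_{i},\bigoplus_{\phi(j)=i}S'_{j}\Bigr).
\]
Composition is induced by composition and concatenation in $\bP$, with
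the symmetry used to put the summands in order.
\end{defn}

Thus a map acts on each entry by a map of $\bP$, partitions the
result, and permutes the pieces.  The hom objects are cofibrant, and
$\aA$ is permutative under concatenation.  A prealgebra $X$ determines
a strong symmetric monoidal $\aV$-functor $AX\colon\aA\to\aC$ with
\[
AX(S_{1},\dotsc,S_{r})=X(S_{1})\otimes\dotsb\otimes X(S_{r}).
\]
On the summand indexed by $\phi$, we first apply $X$ to each tensor
factor, then apply the iterates of $\xi$ (or $\xi_{0}$ when
$\phi^{-1}(i)$ is empty), and finally permute the factors.  The axioms
for $\xi$ say that this respects composition.

We have $\aV$-functors $\eta\colon\bP\to\aA$ and
$\epsilon\colon\aA\to\bP$ given by
\[
\eta S=(S),\qquad
\epsilon(S_{1},\dotsc,S_{r})=S_{1}\oplus\dotsb\oplus S_{r},
\]
and $\epsilon$ is strict symmetric monoidal.  Directly from the
definition,
\[
\aA(\eta S,a)=\bP(S,\epsilon a),\qquad\epsilon\eta=\mathrm{id}.
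\]
So $\eta$ is left adjoint to $\epsilon$.  The counit
$\eta\epsilon a\to a$ is the \term{partition map} of $a$.  Applying
$AX$ to it gives a monoidal transformation of colax functors
\[
\theta\colon X\epsilon\to AX.
\]
This is an objectwise weak equivalence when $X$ is a homotopy
$P$-algebra, and an isomorphism when $X$ is a $P$-algebra.

\begin{prop}\label{propeps}
The functor $\epsilon_{!}\colon\psh{\aA}\to\psh{\bP}$ is isomorphic to
$\eta^{*}$.  It preserves all weak equivalences, and the counit
$\epsilon_{!}\epsilon^{*}\to\mathrm{id}$ is an isomorphism.
\end{prop}

\begin{proof}
Both functors preserve weighted colimits, and
$\eta^{*}h_{a}=h_{\epsilon a}$ by the adjunction.  Under the resulting
isomorphism, the counit is the identity of
$\eta^{*}\epsilon^{*}=(\epsilon\eta)^{*}$.
\end{proof}

\begin{cons}
Choose a cellular resolution $N\to\epsilon^{*}y_{\bP}$ of $O$-algebras
in $\psh{\aA}$.  For a prealgebra $X$, let
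\[
EX=N\otimes_{\aA}AX.
\]
This is an $O$-algebra because $(-)\otimes_{\aA}AX$ is strong
symmetric monoidal.
\end{cons}

The functor $E$ commutes with changes of context.  Each $N(c)$ is
cofibrant by Proposition~\ref{propcell}, and so
Proposition~\ref{propeps} gives a weak equivalence
\begin{equation}\label{eqnu}
\nu\colon\epsilon_{!}N\to\epsilon_{!}\epsilon^{*}y_{\bP}\cong y_{\bP}
\end{equation}
between objectwise cofibrant $O$-algebras in $\psh{\bP}$.  The next
theorem corresponds to \cite[5.3]{Mandell}.

\begin{thm}\label{thmE}
The functor $E$ takes objectwise cofibrant prealgebras to objectwise
cofibrant $O$-algebras and preserves weak equivalences between them.
If $X$ is a homotopy $P$-algebra, then the maps
\[
X(c)\xleftarrow{\ \nu\ }\epsilon_{!}N(c)\otimes_{\bP}X
\cong N(c)\otimes_{\aA}X\epsilon\xrightarrow{\ \theta\ }EX(c)
\]
are weak equivalences for every color $c$.
\end{thm}

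\begin{proof}
The construction $A$ preserves objectwise cofibrancy, and preserves
weak equivalences between objectwise cofibrant prealgebras.  The first
statement then follows from Proposition~\ref{propweight}.  The same
proposition gives the second: $\nu$ is a weak equivalence of cofibrant
weights, and $\theta$ is a weak equivalence of objectwise cofibrant
functors.
\end{proof}

For a $P$-algebra $T$, the map $\theta$ is an isomorphism, and $\nu$
induces a natural map of $O$-algebras $ET\to T$.  Comparing the
zigzags of the theorem for $X$ and for $T$ gives the following
consequence, in which $T$ need not be objectwise cofibrant.

\begin{cor}\label{corE}
Let $X\to T$ be a map from a homotopy $P$-algebra to a $P$-algebra
that is a weak equivalence at each color.  Then $EX\to ET\to T$ is a
weak equivalence of $O$-algebras.
\end{cor}

\section{Construction of the inverse functor}\label{secK}

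The inverse to $E$ depends on the existence of one universal partial
algebra.  A $P$-algebra generally has no objectwise cofibrant
resolution by $P$-algebras that we can control, since $P$ is not
$\Sigma$-cofibrant.  The following theorem, whose proof closes this
section, says that it always has one by partial algebras.

\begin{thm}\label{thmres}
For every $P$-algebra $T$ in a combinatorial context, there is a
partial $P$-algebra $R$ and a map of prealgebras $R\to T$ that is a
weak equivalence at each color.
\end{thm}

\begin{cons}
Choose such a map $R\to\pi^{*}y_{\bP}$ in the context $\psh{\bO}$.
For an $O$-algebra $B$ in any context, let $KB$ be the prealgebra
\[
KB(S)=R(S)\otimes_{\bO}B.
\]
\end{cons}

Like $E$, the functor $K$ commutes with changes of context.  The map
$R\to\pi^{*}y_{\bP}$ and the counit give a map of prealgebras
$\pi_{!}R\to y_{\bP}$.  For a $P$-algebra $T$ we therefore have a
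natural map
\[
KT\cong\pi_{!}R\otimes_{\bP}T\to T.
\]

\begin{prop}\label{propK}
Let $B$ be an objectwise cofibrant $O$-algebra.
\begin{enumerate}
\item $KB$ is a partial $P$-algebra, and $K$ preserves weak
equivalences between objectwise cofibrant $O$-algebras.
\item If $B\to T$ is a weak equivalence of $O$-algebras and $T$ is a
$P$-algebra, then $KB\to KT\to T$ is a weak equivalence at each color.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $(-)\otimes_{\bO}B$ is a change of context, and each
$R(S)$ is cofibrant.  This and Proposition~\ref{propweight}
prove~(1).

For~(2), the map $y_{\bO}(c)\to\pi^{*}h_{c}$ is given by the weak
equivalences $O(S;c)\to P(S;c)$.  Choose an acyclic fibration
$Y\to\pi^{*}h_{c}$ with $Y$ cofibrant.  Lifting gives weak
equivalences $R(c)\to Y\leftarrow y_{\bO}(c)$ of cofibrant presheaves
over $\pi^{*}h_{c}$.  These induce weak equivalences
\[
KB(c)\to Y\otimes_{\bO}B\leftarrow B(c)
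\]
over $T(c)$.  Since $B(c)\to T(c)$ is a weak equivalence, so is
$KB(c)\to T(c)$.
\end{proof}

It remains to prove Theorem~\ref{thmres}.  Let $\aC$ be a
combinatorial context, and let $\aS$ be the poset of finite subsets of
a fixed infinite set.  Write $\aS_{n}\subset\aS^{n}$ for the poset of
$n$-tuples of pairwise disjoint subsets, and
$\aS_{n}^{+}\subset\aS_{n}$ for the tuples with no empty entry.

\begin{lem}\label{lemposet}
The poset $\aS_{n}^{+}$ has contractible nerve, and its inclusion in
$\aS_{n}$ is homotopy cofinal.
\end{lem}

\begin{proof}
Fix $U=(U_{1},\dotsc,U_{n})$ in $\aS_{n}$.  We show that the poset of
those $V\in\aS_{n}^{+}$ with $V\geq U$ is contractible.  This is the
cofinality statement, and taking every $U_{i}$ empty gives the other
statement.

Given a finite subposet, choose distinct points $w_{1},\dotsc,w_{n}$
that lie in none of the sets involved and in none of the $U_{i}$.
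Write $V\cup w$ for $(V_{1}\cup\{w_{1}\},\dotsc,V_{n}\cup\{w_{n}\})$.
The relations $V\leq V\cup w\geq U\cup w$ contract the inclusion of
the finite subposet to the element $U\cup w$.
\end{proof}

Give the category $\aC^{\aS}$ of covariant functors the projective
model structure.  Its generating cofibrations are the maps
$g_{U}\otimes i$, where $g_{U}$ is the set-valued functor
corepresented by $U$ and $i$ is a generating cofibration of $\aC$.
Convolution along disjoint union defines a closed symmetric monoidal
structure, whose $n$-fold product is
\[
(F_{1}\boxtimes\dotsb\boxtimes F_{n})(U)=
\colim_{\substack{(U_{1},\dotsc,U_{n})\in\aS_{n}\\
U_{1}\cup\dotsb\cup U_{n}\subset U}}
F_{1}(U_{1})\otimes\dotsb\otimes F_{n}(U_{n}).
\]
For objects $x$ and $x'$ of $\aC$, we have
\begin{equation}\label{eqsupp}
(g_{U}\otimes x)\boxtimes(g_{V}\otimes x')\cong
\begin{cases}
g_{U\cup V}\otimes(x\otimes x')&\text{if }U\cap V=\emptyset,\\
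\text{the initial object}&\text{otherwise.}
\end{cases}
\end{equation}
The pushout product axiom follows.  The constant diagram functor
$x\mapsto g_{\emptyset}\otimes x$ is strong symmetric monoidal and
makes $\aC^{\aS}$ a combinatorial context.

Let $J^{+}$ be the set of those generating cofibrations
$g_{U}\otimes i$ with $U$ non-empty.  Such a cell cannot be multiplied
by itself, and this removes the symmetric groups from the filtration.

\begin{lem}\label{lempos}
Every $J^{+}$-cellular $P$-algebra $B$ in $\aC^{\aS}$ has each $B(c)$
cofibrant.
\end{lem}

\begin{proof}
We show by induction over the cells that all the enveloping objects
$P_{B}(S;c)$ are cofibrant, and that attaching a cell induces
cofibrations on them.  For the initial algebra they are the constant
diagrams on the cofibrant objects $P(S;c)$.

Let $B\to B'$ attach a cell $u\in J^{+}$ in color $d$.  By
\eqref{eqsupp}, the source and target of $u^{\Box t}$ are initial for
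$t\geq2$.  Proposition~\ref{propfilt} therefore exhibits
$P_{B}(S;c)\to P_{B'}(S;c)$ as a pushout of the single map
$P_{B}(S\oplus(d);c)\boxtimes u$.  This map is a cofibration by the
inductive hypothesis.  Limit stages are transfinite composites of
these cofibrations.  Finally, take $S=\emptyset$.
\end{proof}

Let $L\colon\aC^{\aS}\to\aC$ be the colimit functor.  It is left
Quillen, and
\[
L(F_{1}\boxtimes\dotsb\boxtimes F_{n})\cong
\colim_{\aS_{n}}F_{1}(U_{1})\otimes\dotsb\otimes F_{n}(U_{n}).
\]
The inclusions $\aS_{n}\subset\aS^{n}$ thus induce maps
\begin{equation}\label{eqL}
L(F_{1}\boxtimes\dotsb\boxtimes F_{n})\to
LF_{1}\otimes\dotsb\otimes LF_{n}.
\end{equation}
These make $L$ a colax symmetric monoidal $\aV$-functor that preserves
the unit.  Its composite with the constant diagram functor is the
identity.

\begin{lem}\label{lemL}
Let $F_{1},\dotsc,F_{n}$ be cofibrant diagrams.  Then \eqref{eqL} is a
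cofibration.  Suppose also that each $F_{i}$ takes inclusions of
non-empty sets to weak equivalences.  Then \eqref{eqL} is a weak
equivalence, and so is $F_{i}(U)\to LF_{i}$ for every non-empty $U$.
\end{lem}

\begin{proof}
The external product $F_{1}(U_{1})\otimes\dotsb\otimes F_{n}(U_{n})$
is a projectively cofibrant diagram on $\aS^{n}$.  The subposet
$\aS_{n}$ is closed downward.  A generating cofibration $g_{U}\otimes
i$ on $\aS^{n}$ therefore restricts to a generating cofibration if
$U\in\aS_{n}$, and to a map of initial objects otherwise.  Its pushout
product with the transformation
$\colim_{\aS_{n}}\to\colim_{\aS^{n}}$ is an isomorphism in the first
case and is $i$ in the second.  It follows that \eqref{eqL} is a
cofibration.

It also follows that the external product restricts to a cofibrant
diagram on $\aS_{n}$, so that its colimit there is a homotopy colimit.
By Lemma~\ref{lemposet}, we may compute this homotopy colimit on the
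contractible poset $\aS_{n}^{+}$.  Under the additional hypothesis,
the diagram takes every map of $\aS_{n}^{+}$ to a weak equivalence.
Hence
\[
F_{1}(U_{1})\otimes\dotsb\otimes F_{n}(U_{n})\to
L(F_{1}\boxtimes\dotsb\boxtimes F_{n})
\]
is a weak equivalence for each $(U_{1},\dotsc,U_{n})\in\aS_{n}^{+}$.
The case $n=1$ is the claim about $F_{i}(U)\to LF_{i}$.  That case
also shows that the composite of the displayed map with \eqref{eqL} is
a weak equivalence, and so \eqref{eqL} is one too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmres}]
Regard $T$ as a constant $P$-algebra in $\aC^{\aS}$.  The small object
argument gives a map $B\to T$, with $B$ $J^{+}$-cellular, such that
$B(c)(U)\to T(c)$ is an acyclic fibration for every non-empty $U$.
Each $B(c)$ is cofibrant by Lemma~\ref{lempos}, and it takes
inclusions of non-empty sets to weak equivalences by
two-out-of-three.

Let $R$ be the composite of the strong symmetric monoidal functor
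$B\colon\bP\to\aC^{\aS}$ with the colax functor $L$.  This is an
objectwise cofibrant prealgebra with $R(\emptyset)=\one$, and $B\to T$
induces a map $R\to T$.  By Lemma~\ref{lemL}, the maps $\xi$ of $R$
are cofibrations and the maps \eqref{eqsegal} are weak equivalences.
Thus $R$ is a partial $P$-algebra.  For non-empty $U$, both
$B(c)(U)\to R(c)$ and $B(c)(U)\to T(c)$ are weak equivalences, and
therefore so is $R(c)\to T(c)$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{mainfour}}\label{secpf}

Since $E$ and $K$ commute with changes of context, each of their
composites is again given by a weight.  We compare these weights with
the Yoneda embeddings, beginning with $KE$.

Let $M=K(\epsilon_{!}N)\cong\epsilon_{!}KN$.  By
Proposition~\ref{propK}, this is a partial $P$-algebra in $\psh{\bP}$,
and \eqref{eqnu} induces a map
\[
\mu\colon M\to Ky_{\bP}\to y_{\bP}
\]
that is a weak equivalence at each color.  Source and target are both
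homotopy $P$-algebras, so $\mu$ is a weak equivalence at every object
of $\bP$.

\begin{defn}
For a prealgebra $X$, let $WX$ be the composite of the colax functors
$M$ and $(-)\otimes_{\bP}X$, so that
\[
WX=M\otimes_{\bP}X\cong KN\otimes_{\aA}X\epsilon.
\]
Let $\omega\colon WX\to X$ be the map induced by $\mu$.  Let
\[
\upsilon\colon WX\to KN\otimes_{\aA}AX\cong KEX
\]
be the map induced by $\theta$.
\end{defn}

These are the maps of \eqref{eqzig}.  They are maps of prealgebras
because $\mu$ and $\theta$ are monoidal transformations.  They are
natural in $X$ and commute with changes of context.

\begin{thm}\label{thmKE}
Let $X$ be an objectwise cofibrant prealgebra.  Then $WX$ is
objectwise cofibrant and $\omega$ is a weak equivalence.  If $X$ is a
homotopy $P$-algebra, then so is $WX$, and $\upsilon$ is a weak
equivalence.  If $X$ is a partial $P$-algebra, then so is $WX$.
\end{thm}

\begin{proof}
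Each $M(S)$ is cofibrant and $\mu$ is a weak equivalence of cofibrant
weights.  Proposition~\ref{propweight} gives the statements about
cofibrancy and $\omega$.  If $X$ is a homotopy $P$-algebra, then so is
the weakly equivalent prealgebra $WX$.  In this case $\theta$ is a
weak equivalence of objectwise cofibrant functors, and each $KN(S)$ is
cofibrant, so $\upsilon$ is a weak equivalence.

Now let $X$ be partial.  Then
$WX(\emptyset)\cong X(\emptyset)\cong\one$.  The structure map $\xi$
of $WX$ is the composite
\begin{align*}
M(S\oplus S')\otimes_{\bP}X
&\to\bigl(M(S)\otimes M(S')\bigr)\otimes_{\bP}X\\
&\to\bigl(M(S)\otimes_{\bP}X\bigr)\otimes\bigl(M(S')\otimes_{\bP}X\bigr).
\end{align*}
The first map is a cofibration because $M$ is partial.  The external
product of $M(S)$ and $M(S')$ is a cofibrant presheaf on
$\bP\otimes\bP$.  The second map is the colimit, with this weight, of
the objectwise cofibration
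$\xi\colon X(-\oplus-)\to X(-)\otimes X(-)$.  It is a cofibration by
Proposition~\ref{propweight}.
\end{proof}

\begin{thm}\label{thmEK}
On objectwise cofibrant $O$-algebras, $EK$ is joined to the identity
by a zigzag of natural weak equivalences through objectwise cofibrant
$O$-algebras.
\end{thm}

\begin{proof}
For such an algebra $B$, the functor $(-)\otimes_{\bO}B$ is a change
of context, and so
\[
EKB\cong ER\otimes_{\bO}B,\qquad B\cong y_{\bO}\otimes_{\bO}B.
\]
Both $ER$ and $y_{\bO}$ are objectwise cofibrant $O$-algebras in
$\psh{\bO}$.  Both map by a weak equivalence to $\pi^{*}y_{\bP}$: the
first by Corollary~\ref{corE}, and the second because $\pi$ is a weak
equivalence.  Lemma~\ref{lemzig} joins them by a zigzag through
objectwise cofibrant $O$-algebras.  Applying $(-)\otimes_{\bO}B$ gives
the required zigzag, natural in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
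By Theorem~\ref{thmE} and Proposition~\ref{propK}, $E$ and $K$ are
functors between the stated categories and preserve weak equivalences.
Theorems~\ref{thmKE} and~\ref{thmEK} compare their composites with the
identities.
\end{proof}

For Theorem~\ref{mainfour} we also have to understand $\upsilon$ when
$X$ is not a homotopy $P$-algebra.  It need not be a weak equivalence
then, but it has the following property.

\begin{lem}\label{lemtech}
For every objectwise cofibrant prealgebra $X$, the map $\upsilon$ is
an $E$-equivalence.
\end{lem}

\begin{proof}
Consider the prealgebra $\iota$ in $\psh{\aA}$ with
$\iota(S)=h_{\eta S}$, whose structure maps are induced by the
partition maps.  It is objectwise cofibrant.  The functor $A\iota$ is
the Yoneda embedding, so $E\iota\cong N$.  The change of context
$(-)\otimes_{\aA}AX$ carries $\iota$ to $X$, and hence carries
$E\upsilon_{\iota}$ to $E\upsilon_{X}$.  It therefore suffices to
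prove that
\[
E\upsilon_{\iota}\colon EW\iota\to EKE\iota
\]
is a weak equivalence.

Call a presheaf on $\aA$ \term{local} when it takes every partition
map $\eta\epsilon a\to a$ to a weak equivalence.  This property is
invariant under weak equivalence.  A map of local presheaves is a weak
equivalence as soon as its image under $\eta^{*}$ is one.  The
presheaf $\epsilon^{*}h_{c}$ is local, and hence so is $N(c)$.  By
Theorems~\ref{thmE}, \ref{thmKE} and~\ref{thmEK}, both $EW\iota$ and
$EKE\iota$ are weakly equivalent to $E\iota\cong N$, so they are local
at each color.

Finally, $\eta^{*}\cong\epsilon_{!}$ is a change of context that
carries $\iota$ to $y_{\bP}$.  Thus $\eta^{*}E\upsilon_{\iota}$ is
isomorphic to $E\upsilon_{y_{\bP}}$.  This is a weak equivalence
because $y_{\bP}$ is a homotopy $P$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainfour}]
Theorem~\ref{main} compares (1) with~(2).  The same functors compare
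(1) with~(3), because $K$ takes values in partial algebras and $W$
preserves them.

For~(4), the functor $E$ takes $E$-equivalences to weak equivalences
by definition.  Weak equivalences of objectwise cofibrant prealgebras
are $E$-equivalences by Theorem~\ref{thmE}.  In particular, $K$ takes
weak equivalences to $E$-equivalences, and $\omega$ is an
$E$-equivalence.  Lemma~\ref{lemtech} and Theorem~\ref{thmEK} complete
the comparison of (1) with~(4).
\end{proof}

\section{Homotopy monoids}\label{secmon}

We finish with the planar case.  It is easier, because strict monoids
already have the correct homotopy theory and the resolution of
Section~\ref{secK} is not needed.

In this section, $\bP$ denotes the category of finite totally ordered
sets $\{1,\dotsc,n\}$, $n\geq0$, under ordinal sum.  We make it a
$\aV$-category by taking coproducts of copies of the unit.  Monoids
correspond to strong monoidal functors out of $\bP$.  A
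\term{homotopy monoid} in $\aC$ is an objectwise cofibrant colax
monoidal functor $\bP\to\aC$ whose structure maps are weak
equivalences.

Define $\aA$ as in Section~\ref{secE}, using only order-preserving
functions $\phi$.  The definitions of $AX$, $\eta$, $\epsilon$ and
$\theta$ then involve no permutations, and Proposition~\ref{propeps}
holds with the same proof.  Day convolution makes $\psh{\aA}$ and
$\psh{\bP}$ monoidal model categories, no longer symmetric.

\begin{proof}[Proof of Theorem~\ref{mainmon}]
Let $N\to\epsilon^{*}h_{1}$ be a cellular resolution of monoids in
$\psh{\aA}$.  We first check that $N$ is cofibrant as a presheaf.
Attaching a cell $u$ to a monoid $B$ is a sequence of pushouts of the
iterated pushout products
\[
B\otimes u\otimes B\otimes\dotsb\otimes u\otimes B;
\]
this is the filtration in the proof of \cite[6.2]{SchwedeShipley},
whose construction does not use a symmetry.  These maps are
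cofibrations when $B$ is cofibrant, and the initial monoid is
cofibrant.  The claim follows by induction.

By Proposition~\ref{propeps}, we obtain a weak equivalence of monoids
$\nu\colon\epsilon_{!}N\to h_{1}$ between cofibrant presheaves.  For a
homotopy monoid $X$, let $EX$ be the monoid $N\otimes_{\aA}AX$.  For a
monoid $B$ with cofibrant underlying object, let $KB$ be the homotopy
monoid $n\mapsto B^{\otimes n}$.  Both functors preserve weak
equivalences, and $\nu$ induces a natural weak equivalence of monoids
\[
EKB\cong\epsilon_{!}N\otimes_{\bP}KB\to B.
\]
For the other composite, define a colax functor by
\[
WX(n)=(\epsilon_{!}N)^{\otimes n}\otimes_{\bP}X
\cong N^{\otimes n}\otimes_{\aA}X\epsilon.
\]
The tensor powers of $\nu$ induce a natural map $WX\to X$, and
$\theta$ induces a natural map $WX\to KEX$.  By
Proposition~\ref{propweight}, $WX$ is objectwise cofibrant and both
maps are weak equivalences.  In particular $WX$ is a homotopy monoid,
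and $KE$ is naturally weakly equivalent to the identity.
\end{proof}

\end{document}
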